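# Exact Solution of Bogoliubov Equations beyond Piecewise Constant Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bogoliubov equations of a one-dimensional condensate are known to reduce to first-order equations wherever the potential is constant. We extend this reduction to three families of condensates in non-constant elliptic and inverse-square potentials. They give exact excitations in a smooth trap, in a smooth lattice with supercurrent, and at a step with a long-range tail. We also prove a converse for meromorphic closed forms. If rational potentials that grow at infinity are set aside, a current-carrying condensate has such solutions if and only if the potential is constant, or is $\mu-9\wp(x)$ with mean field $10\wp(x)$. For condensates without current, the list is shown to be complete under an additional condition on the poles of the potential.

## I. Introduction

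The response and the stability of a weakly interacting Bose condensate are governed by its Bogoliubov excitations. In one dimension these obey a fourth-order linear system whose coefficients come from the nonlinear Gross-Pitaevskii (GP) equation. Solutions valid at all energies are therefore rare.

The excitations of a gray soliton are known in closed form [1-3], and so are those of models built from delta-function barriers [4]. Takahashi [5] showed that, for every stationary state in a piecewise constant potential, the system reduces to a first-order equation. The modes of general elliptic backgrounds in a constant potential have since been constructed from squared eigenfunctions [6,7]. All these results rest on the integrability of the GP equation on intervals where the potential is constant.

For non-constant potentials, many exact *condensates* are known, notably those of Bronski *et al.* in elliptic lattices [8]. Their stability was studied by general criteria and numerically. Excitations in a linear potential have also been computed numerically [9]. To our knowledge, no reduction like that of Ref. [5] has been given for a non-constant potential with uniform coupling.

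In this paper we find such reductions, and we determine how far they can extend. The approach is that of Hermite, Halphen and Picard for equations with elliptic coefficients [10], in which one tests for logarithms at complex singular points [11,12]. The closest mathematical work is that of Etingof and Rains on scalar operators [12], from which we take the use of cyclic symmetry and of signs in Frobenius recursions. The combination of Laurent expansions with growth estimates follows Eremenko [13].

Section II gives the new solutions, and Sec. III applies them. Section IV contains the classification. Open problems are discussed in Sec. V, and Sec. VI concludes. The longer calculations are in the Appendices.

## II. Solutions for Non-Constant Potentials

### A. Fundamental Equations

Consider $i\psi_t=-\frac12\psi_{xx}+U\psi+g|\psi|^2\psi$ with $g=\pm1$, and a nonzero stationary state $e^{-i\mu t}\Psi(x)$ on an interval. Put

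$$\bar\Psi=g\Psi^*,\quad n=\Psi\bar\Psi,\quad V=2(U-\mu+n),\quad 2iq=\bar\Psi\Psi'-\Psi\bar\Psi'.$$

Thus $n$ is the mean field, which is negative for attraction, and the constant $q$ is $g$ times the current. The GP equation is $\Psi''=V\Psi$. With $\Psi=|n|^{1/2}\exp(iq\int dx/n)$ it becomes

$$2nn''-n'^2-4q^2=4Vn^2,\qquad\text{whence}\qquad n'''=4Vn'+2V'n. \tag{1}$$

For excitation energy $\epsilon$, write $\lambda=2\epsilon$ and $z=\lambda^2$. With a factor $g$ absorbed in $v$, the Bogoliubov equations are

$$u''=(V+2n-\lambda)u-2\Psi^2v,\qquad v''=(V+2n+\lambda)v-2\bar\Psi^2u. \tag{2}$$

Introduce the fluctuations of density, phase and current,

$$\rho=\bar\Psi u-\Psi v,\qquad \theta=\frac u\Psi+\frac v{\bar\Psi},\qquad w=\bar\Psi u'-\bar\Psi'u+\Psi v'-\Psi'v=n\theta'+\frac{2iq\rho}{n}.$$

Equations (2) then read

$$\lambda\rho=-w',\qquad \lambda\theta=-\frac1n\Big[n\Big(\frac\rho n\Big)'\Big]'+4\rho-\frac{2iq}{n}\Big(\frac wn-\frac{2iq\rho}{n^2}\Big). \tag{3}$$

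For $\epsilon\neq0$, the pair $(u,v)$ is thus obtained from $w$ by differentiation. Eliminating $\rho$ and $\theta$, with $\nu=n'/n$ and $\partial=d/dx$, gives

$$(\partial-\nu)\Big[w'''-\nu w''-\Big(\nu'+4n-\frac{4q^2}{n^2}\Big)w'\Big]-4iq\lambda\Big(\frac wn\Big)'=zw. \tag{4}$$

In terms of $a=\sqrt n$ and $y=w/a$, the same equation is

$$\Big[\big(\partial^2-a(1/a)''\big)^2-4a\partial^2a+4q^2a\partial a^{-6}\partial a-2iq\lambda\big(\partial n^{-1}+n^{-1}\partial\big)\Big]y=zy. \tag{5}$$

We will need Eq. (5) near a double pole of $n$. Put the pole at $x=0$ and write

$$a=\frac{\sqrt A}{x}\Big(1+\sum_{k\ge1}c_kx^k\Big),\qquad A=A_l=\frac{(l-1)(l+2)}4 .$$

A series $y=\sum y_sx^s$ must satisfy

$$P(s)y_s=-zy_{s-4}+\sum_kc_kd_k(s-k)y_{s-k}-\frac{4iq\lambda}{A}(s-4)y_{s-5}+\frac{4q^2}{A^2}(s-7)(s-2)y_{s-6}+\cdots, \tag{6}$$

where

$$P(s)=(s-1)(s-2)(s+l-1)(l+2-s),$$

$$d_k(s)=2\big[k(k+1)-4A\big]\Big(s+\frac{k-3}2\Big)^2+\frac{k^2-1}2\big[k(k-3)-4A\big]. \tag{7}$$

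Each omitted term contains a product of some $c_k$ with another $c_j$ or with $q$. The exponents are $1-l,\,1,\,2,\,l+2$. Logarithms are absent exactly when the right side of Eq. (6) vanishes at each of them.

### B. Main Results

We call a state *solvable* if $\Psi$, $\bar\Psi$ and all solutions of Eq. (2), for every complex $\epsilon\ne0$, continue to meromorphic functions of finite order in the $x$ plane. This covers every formula built rationally from $x$ and from exponentials, sigma functions and theta functions of linear arguments. It includes the solutions of Ref. [5], as shown below.

Let $\wp$, $\zeta$, $\sigma$ be the Weierstrass functions, with $\wp'^2=4\wp^3-g_2\wp-g_3$. Substitution in Eq. (1) verifies the following stationary states. The argument may be shifted by any complex constant that keeps $n$ real.

| Family | $U-\mu$ | $n$ | $q^2$ | Conditions |
|---|---|---|---|---|
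| (I) | $(1-A_l)\wp$ | $A_l\wp$ | $0$ | $g_3=0$; $l\ge5$, $l\equiv1,2 \pmod 4$ |
| (II) | $-9\wp$ | $10\wp$ | $25g_3$ | any $g_2$, $g_3>0$; here $l=6$ |
| (III) | $\wp$ | $-g_3/\wp^2$ | $0$ | $g_2=0$, $g_3\neq0$ |

In (I) the coefficient takes the values $A_l=7,10,22,27,45,52,\dots$

**Result 1.** *All these states are solvable. If both periods of $\wp$ are finite, then for all $\epsilon$ outside a discrete set, Eq. (4) has four independent solutions each satisfying a first-order equation with elliptic coefficients.*

*In (I) and (II), each of them is either an exponential times an elliptic function, or*

$$w=\mathcal D(\partial)\Phi,\qquad \Phi=\frac{\sigma(x+\alpha)}{\sigma(x)\sigma(\alpha)}e^{(\kappa-\zeta(\alpha))x}. \tag{8}$$

*Here $\mathcal D(\partial)x^{-1}$ is the principal part of the singular Frobenius solution of Eq. (4). For (II),*

$$\mathcal D=\partial^5-\Big(12g_2+\frac{20}9\epsilon^2\Big)\partial-\frac{24}5iq\epsilon. \tag{9}$$

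*The function (8) is a solution if and only if it satisfies Eq. (4) through order $x^4$. This is a finite polynomial system for $\kappa$, $\wp(\alpha)$ and $\wp'(\alpha)$.*

*In (III), with $t=1/\wp$, the first-order equation holds for every $\epsilon\neq0$ and reads*

$$2\Pi\,w'=\Big[\Pi'+2iKt^2\Big(1+\frac{4g_3t}{z}\Big)\Big]w,\qquad \Pi=1+2rt+\Big(r^2+\frac z{12}\Big)t^2-\frac23g_3rt^4. \tag{10}$$

*The four pairs $(r,K)$ are given by*

$$36zr^2-240g_3r=z^2,\qquad 27K^2=r(2z^2+75g_3r). \tag{11}$$

Intervals of these types can be joined to one another and to intervals of constant potential whenever the condensate matches smoothly. One then matches $u,v,u',v'$, as in Ref. [5].

We now prove Result 1. Equation (2) is singular only at the poles of $U$ and $n$, so we first show that no logarithms occur there.

*Constant potential.* Equation (1) gives a constant $n$ or $n=\wp+\text{const}$. At a pole, $l=2$ and the odd $c_k$ vanish. The conditions at $s=1,2,4$ hold because $d_2(-1)=d_2(2)=0$ and the $q\lambda$ term vanishes at $s=4$.

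*Family (I).* Here $q=0$, and $c_k=0$ unless $4\mid k$. Equation (6) therefore preserves $s$ modulo 4, while the four exponents are distinct modulo 4.

*Family (II).* Put $\beta_2=g_2/20$, $\beta_3=g_3/28$ and $\gamma=2iq\lambda/5$. Equation (4) becomes

$$\Big(\partial-\frac{\wp'}\wp\Big)\Big[w'''-\frac{\wp'}\wp w''-\Big(42\wp+\frac{g_2}{2\wp}\Big)w'\Big]-\gamma\Big(\frac w\wp\Big)'-zw=0 .$$

Its left side maps $x^s$ to $\sum_jp_j(s)x^{s+j-4}$, where $p_1=p_2=p_3=p_7=0$ and

$$\begin{aligned}
p_0&=s(s-1)(s+6)(s-7), & p_4&=-8\beta_2s(s^2+7s-3)-z,\\
p_5&=-\gamma(s+2), & p_6&=-12\beta_3s(s-1)(s+6),\\
p_8&=\tfrac83\beta_2^2s(s^2+7s+37), & p_9&=\gamma\beta_2(s+6),\\
p_{13}&=-\tfrac23\gamma\beta_2^2(s+10).
\end{aligned}$$

The exponents are $-6,0,1,7$. Take $w_{-6}=1$. Then $w_{-5}=w_{-4}=w_{-3}=0$. The conditions at $s=0,1$ hold because $p_6(-6)=p_7=0$, and $w_0,w_1$ are free. The recursion gives

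$$w_{-2}=-2\beta_2-\frac z{216},\qquad w_{-1}=\frac\gamma{20},$$

$$w_2=-\beta_2^2+\frac{\beta_2z}{27}+\frac{z^2}{17280},\qquad w_3=-\frac{\gamma(72\beta_2+z)}{4320}.$$

Since $p_6(1)=0$, the last condition, at $s=7$, is the vanishing of

$$p_4(3)w_3+p_5(2)w_2+p_8(-1)w_{-1}+p_9(-2)w_{-2}+p_{13}(-6).$$

This sum equals $\gamma$ times

$$\Big(\frac{54}5+4-\frac{62}{15}-8-\frac83\Big)\beta_2^2+\Big(\frac16-\frac4{27}-\frac1{54}\Big)\beta_2z+\Big(\frac1{4320}-\frac1{4320}\Big)z^2=0 .$$

The principal part just found, multiplied by $-120$, gives Eq. (9).

*Family (III).* At a lattice point, the coefficients of Eq. (2) are even and their singular part is $2/x^2$ times the unit matrix. The exponents $-1$ and $2$ differ by an odd number, so there is no logarithm.

At a zero of $\wp$, we have $\wp'^2=-g_3$ and hence $A=1$. The equation $\wp''=6\wp^2$ shows that $c_k=0$ unless $3\mid k$. The only conditions are then $d_3(\pm1)=0$. They hold because $d_3=16(s^2-1)$.

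All solutions are thus meromorphic. The coefficients of Eq. (4) are bounded outside small discs around the zeros and poles of $n$, so $w$ grows at most exponentially there and has finite order. The same holds for $\Psi$ and $\bar\Psi$. This proves solvability.

Translations by the two periods now act as commuting matrices on the solutions of Eq. (4). For large $z$, the multipliers for a period $2\omega$ are $\exp[2\omega k+O(1)]$ with $k^4=z$, by the standard large-parameter asymptotics [14]. Along a generic ray they are distinct and different from $\pm1$. The matrices are entire in $\epsilon$, so this remains true outside a discrete set. There are then four common eigenvectors, and $w'/w$ is elliptic for each.

In (I) and (II), $w$ has poles only on the lattice, with exponents $-l,0,1,l+1$. Its principal part is therefore unique up to a factor. Unless its multipliers are those of an exponential, they are the multipliers of some $\Phi$, and no nonzero entire function has them. After normalization $w-\mathcal D\Phi$ is entire, so it vanishes.

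Conversely, insert $\mathcal D\Phi$ in Eq. (4) and multiply the remainder by $\wp^2$. The product has no poles off the lattice. If the remainder is $O(x^5)$, the product is entire with the multipliers of $\Phi$, so it vanishes.

Equations (10) and (11) are derived in Appendix A. This completes the proof.

### C. Special Case: Elementary Solutions

For $g_2=g_3=0$, family (I) becomes $U=\mu-(A_l-1)/x^2$ with $n=A_l/x^2$. Let $\mathcal G$ be the finite set of integers $j>-l$ that are not of the form $e+4i$ with $e\in\{-l,0,1,l+1\}$ and $i\ge0$. The four solutions are

$$w=\prod_{j\in\mathcal G}(x\partial-j)\,\frac{e^{kx}}{x^l},\qquad k^4=4\epsilon^2 . \tag{12}$$

To verify this, note that Eq. (4) is now $s(s-1)(s+l)(s-l-1)w_s=zw_{s-4}$. The coefficients of (12) are $w_s=k^{s+l}\Gamma_s/(s+l)!$, with $\Gamma_s=\prod_{j\in\mathcal G}(s-j)$. Telescoping in each residue class gives

$$\frac{\Gamma_s}{\Gamma_{s-4}}=\frac{(s+l-1)(s+l-2)(s+l-3)}{s(s-1)(s-l-1)},$$

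which is the required recursion.

The case $l=2$ is the solution for $\Psi=1/x$ in Ref. [5]. The first new case is $U=\mu-6/x^2$, $\Psi=\sqrt7/x$, for which

$$w\propto\frac{e^{kx}}x\Big(1-\frac7{kx}+\frac{21}{(kx)^2}-\frac{42}{(kx)^3}+\frac{42}{(kx)^4}\Big).$$

## III. Applications

### A. Smooth Trap

Take (III) with $g=-1$ and $g_3>0$, and let $2\omega$ be the real period. On $0<x<2\omega$, the potential $U=\mu+\wp$ is a smooth confining well, and $\Psi=\sqrt{g_3}/\wp$ is nodeless.

*A real $\epsilon\ne0$ is an eigenvalue if and only if, for one of the two roots $r$ of Eq. (11),*

$$K\int_0^{2\omega}\frac{t^2(1+4g_3t/z)}{\Pi}\,dx\in\pi\mathbb Z . \tag{13}$$

The path may pass on either side of any zero of $\Pi$.

To see this, note that a solution is square integrable at an end point exactly when it contains no $1/x$ term there. This means that $w$ is odd about that point. Oddness about both ends is equivalent to oddness about $0$ together with period $4\omega$.

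For $z>0$ the two roots $r$ are distinct and $K\neq0$. The four solutions of Eq. (10) are then independent (Appendix A). The odd solutions are spanned by the differences $w(x)-w(-x)$, one for each $r$. A nonzero combination has period $4\omega$ exactly when the multiplier is $\pm1$ for each root that occurs in it. By Eq. (10), this is condition (13).

### B. Lattice with Supercurrent

In (II) choose $\wp=m\,\mathrm{sn}^2(x|m)-(1+m)/3$, with $0<m<1/2$ and $g=-1$. Then

$$U=-9m\,\mathrm{sn}^2(x|m),\qquad |\Psi|^2=\tfrac{10}3(1+m)-10m\,\mathrm{sn}^2(x|m),$$

with $\mu=-3(1+m)$ and $q^2=\frac{100}{27}(1+m)(2-m)(1-2m)$. The lattice is smooth, and it is nearly sinusoidal for small $m$.

These condensates belong to the family found in Ref. [8]. Equations (8) and (9), with $x$ shifted by the imaginary half-period, supply their Bloch modes. The Bloch wavenumber $p$ is given by $ip=\kappa-\zeta(\alpha)+\alpha\zeta(\omega)/\omega$.

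### C. Step with a Long-Range Tail

Let $g=\mu=1$. Take $U=0$ for $x<0$ and $U=1-(A_l-1)/(x+x_R)^2$ for $x>0$. The condensate is $\tanh(x_L-x)$ on the left and $\sqrt{A_l}/(x+x_R)$ on the right. Smooth matching gives

$$\tanh^2x_L=\frac{A_l}{x_R^2}=\frac{\sqrt{A_l}}{1+\sqrt{A_l}}.$$

The modes on the left are those of the dark soliton. The outgoing and decaying modes on the right are (12) with $k=i\sqrt{2\epsilon}$ and $k=-\sqrt{2\epsilon}$. The evaporation amplitudes are therefore algebraic in $\epsilon$, up to elementary phase factors. The step of height $\mu$ treated in Ref. [5] is the member $l=2$ of this infinite sequence.

## IV. Classification of Solvable States

### A. Main Results

If $U\sim c/(x-x_0)^2$ at a complex point $x_0$, we call $c$ the *strength* of the pole.

**Result 2.** *Let $U$ be any continuous potential on an interval, other than a rational function that is unbounded at infinity.*

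*(a) A state with $q\ne0$ is solvable if and only if $U$ is constant or the state belongs to (II).*

*(b) If a state with $q=0$ is solvable, then $U$ is meromorphic and all its poles are double. Each strength is either $j(j-1)/2$ with $j\ge2$, or $1-A_l$ with $l$ as in (I). If the strengths are all positive, or all equal, then $U$ is constant or the state belongs to (I) or (III).*

No periodicity is assumed for $U$ or for the condensate. Sufficiency in (a) was proved in Sec. II. For necessity we use the following local statement, proved in Appendices B and C.

*For a solvable state, every complex point, taken as $x=0$, is of one of four types.*

1. *$U$ and $n$ are regular.*
2. *$U$ is regular, $U''=O(x^2)$, and $n=x^{-2}-\frac23(U(0)-\mu)+O(x)$.*
3. *$q=0$, $n=bx^{2j}(1+O(x^2))$, and $U=j(j-1)/(2x^2)+O(1)$, with $j\ge2$.*
4. *$n\sim A_l/x^2$ with $l$ as in (I), $c_1=c_2=c_3=c_5=0$, and $q=0$ unless $l=6$. The function $F=V-2n/A_l$ is $O(x^5)$ if $l\ge6$. If $l=5$, then $c_7=0$ and $F=14c_6x^4+O(x^6)$.*

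This already gives the list of strengths.

*Growth.* Call a meromorphic function $f$ of finite order *small* if the mean of $\log^+|f|$ on $|x|=R$ is $O(\log R)$. We use three standard facts [15]:

- The logarithmic derivative of any function of finite order is small.
- Small functions form a ring that is closed under differentiation.
- A small function with finitely many poles is rational.

It follows that $V=\Psi''/\Psi$, $\nu$ and $2iq/n=\Psi'/\Psi-\bar\Psi'/\bar\Psi$ are small. The operator in Eq. (4) is a product of factors $\partial-(\log W_i/W_{i-1})'$, where $W_i$ is the Wronskian of the first $i$ solutions. Its coefficients are therefore small. The coefficient of $w''$ is $\nu^2-2\nu'-4n+4q^2/n^2$, so $n$ and $U$ are small.

Assume from now on that $U$ is not constant. Suppose that it has finitely many poles. It is then rational and, by hypothesis, bounded at infinity. Since $U''$ has finitely many zeros, there are finitely many points of type 2, so $n$ is rational. Equation (1) forces $n$ to be bounded at infinity.

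Now let $E$ be $U''$ times a polynomial in $U$ and $n$, and suppose that $E$ is entire. Then $E$ is a polynomial in $x$. In the rational case it tends to zero and so vanishes. Otherwise $U$ has infinitely many poles. In both cases:

$$\begin{gathered}E=0\text{ at all poles of }U\ \Longrightarrow\ E\equiv0,\\ E'=0\text{ at all poles of }U\ \Longrightarrow\ E\text{ is constant.}\end{gathered} \tag{14}$$

*Poles of type 4 with a common $l\ge6$.* This includes every state with $q\neq0$. The function $E=U''F$ is regular at points of type 2 and vanishes at the poles of $U$. By (14), $F\equiv0$.

Equation (1) now gives $n'''=12nn'/A_l$. Hence $n=A_l\wp$, $U-\mu=(1-A_l)\wp$ and $4q^2=A_l^2g_3$. This is (I) if $q=0$. If $q\ne0$, then $l=6$ and it is (II). Part (a) is proved.

*Poles of type 4 with $l=5$.* By (14), $U''F$ is constant. If the constant is zero, we obtain (I) as before.

Suppose that it is nonzero. Then $U$ has infinitely many poles, and $c_6\ne0$ at each. Put

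$$h=\frac{\mu-U}6,\qquad f=n-7h=\frac7{12}F,\qquad T=f''-6f^2-36fh .$$

At a point of type 2, $f=x^{-2}-3h(0)+O(x)$, so $T$ has at most a simple pole. At a pole of $U$, the constancy of $h''f$ gives

$$h=x^{-2}+2c_4x^2+\tfrac56c_6x^4+O(x^6),$$

$$f=\tfrac{49}6c_6x^4\big(1-\tfrac23c_4x^4-\tfrac53c_6x^6+O(x^8)\big).$$

Therefore

$$T^2h''=C\big(1+C'x^4+\tfrac{63}4c_6x^6+O(x^8)\big),\qquad C\ne0 .$$

Thus $T^2h''$ is entire and small, so it is a polynomial. Its derivative vanishes at infinitely many points, so it is constant. This contradicts $c_6\neq0$.

*Poles of type 3.* The function $E=U''n$ is entire, and $E'$ vanishes at the poles of $U$. So $E$ is a constant, and it is nonzero because $U''\not\equiv0$. This forces $j=2$.

Write $n=bx^4(1+\sum_kb_kx^k)^2$ at one pole. The coefficient of $x^k$ in $U''n/(6b)$ is

$$\Big[2+\frac{k(k+3)(k-2)(k-3)}{12}\Big]b_k+(\text{terms in }b,b_1,\dots,b_{k-1}).$$

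The bracket is positive for all $k\ge1$, so $b$ determines the whole series. Family (III) with $g_3=-b$ satisfies $U''n=6b$, and is therefore this unique solution. Part (b) is proved.

### B. Consequences for Familiar Potentials

Any potential supports a continuum of local current-carrying states, whereas in (II) the potential fixes $n$. Within the scope of Result 2, constant potentials are therefore the only ones in which *every* state is solvable. The restriction of Result 1 to particular condensates is unavoidable.

No state is solvable in a Gaussian barrier, a sinusoidal lattice or a $\tanh$ step. The same holds for a potential $U_0\,\mathrm{sech}^2kx$ with $U_0\ne0$. Its poles have equal strengths, and the corresponding degenerate $\wp$ has $g_2>0$ and $g_3<0$, which none of the three families allows.

## V. Discussion and Future Works

### A. Relation to finite-gap theory

A monic scalar operator with elliptic coefficients commutes with an operator of coprime order exactly when its eigenfunctions have trivial local monodromy at every eigenvalue (Ref. [12], Sec. 2.4). For (I) and (III), the operator in Eq. (5) therefore commutes with one of odd order. This plays the role of the operator identity in Ref. [5].

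Family (I) is an instance of Halphen's cyclic-symmetry mechanism, described in Ref. [12]. Family (II) needs no special lattice symmetry. It arises from a cancellation between the current and the $g_3$ term of the density, and Appendix C shows that no $l\geq5$ other than $l=6$ can carry a current.

### B. Remaining cases

The classification leaves three questions open.

1. For $q=0$, we have not excluded potentials with poles of different strengths, at least one of them negative. We know of no solvable example.
2. For unbounded rational potentials, the argument of Sec. IV shows only that $U$ is linear or $n$ is rational.
3. Result 2 concerns meromorphic solutions of finite order. It does not rule out formulas with branch points in $x$, or special functions of infinite order.

## VI. Conclusion

The first-order reduction of the Bogoliubov equations extends from constant potentials to three families of non-constant ones. These include an infinite sequence with elementary modes, a trap with an exact quantization condition, and a lattice with supercurrent. Unbounded rational potentials aside, $\mu-9\wp$ is the only non-constant potential with a solvable current-carrying state.

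## Appendix A: First-Order Equation for Family (III)

At a lattice point, Eq. (4) gives, for $s\le11$,

$$s(s-2)(s-5)(s-7)w_s=zw_{s-4}-\pi_6(s-6)w_{s-6},\qquad \pi_6(s)=\tfrac27g_3s(3s^2+8s-5).$$

The free coefficients are $w_0,w_2,w_5,w_7$.

For generic $\epsilon$, let $w=w_e+w_o$ be one of the four common eigenvectors of Sec. II B, split into even and odd parts. Neither part vanishes, since the multiplier is not $\pm1$. The functions

$$\Pi=w(x)w(-x)=w_e^2-w_o^2,\qquad \Xi=w_o'w_e-w_ow_e'$$

are even and elliptic, and $2\Pi w'=(\Pi'+2\Xi)w$. Their only poles are at the zeros of $\wp$, where $w$ has exponents $-2,0,1,3$. Hence they are polynomials in $t$, of degrees at most 4 and 3.

Use $x^2=t+g_3t^4/28+O(t^7)$. The vanishing of the $t^4$ and $t^5$ coefficients of $\Xi$ gives

$$zw_0w_5+84w_2w_7=0,\qquad (3zw_2-20g_3w_0)w_5+7zw_0w_7=0 .$$

Since $(w_5,w_7)\ne0$, the determinant vanishes. This shows that $w_0\neq0$. With $w_0=1$ and $w_2=r$, it is the first equation of (11). It follows that

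$$w_7=-\frac{zw_5}{84r},\qquad \Xi=5w_5t^2+(7w_7+3rw_5)t^3=5w_5t^2\Big(1+\frac{4g_3t}z\Big).$$

The recursion also gives $w_o^2=w_5^2t^5+O(t^6)$ and

$$w_e=1+rt+\frac z{24}t^2-\frac{zr}{24}t^3+\Big(\frac{z^2}{3456}-\frac{g_3r}{18}\Big)t^4-\frac{z^2r}{28800}t^5+O(t^6).$$

Squaring and using the quadratic equation for $r$ yields $\Pi$ in Eq. (10). The vanishing of its $t^5$ coefficient gives $w_5^2=-2z^2r/675-g_3r^2/9$. With $iK=5w_5$, this is the second equation of (11).

The pair $(r,K)$ determines $w$, so the four eigenvectors realize all four pairs. By continuity, Eq. (10) yields solutions for every $z\ne0$. Their data are

$$(w_0,w_2,w_5,w_7)=\Big(1,\ r,\ \frac{iK}5,\ -\frac{izK}{420r}\Big).$$

These are independent whenever the two roots $r$ differ and $K\ne0$ for both.

## Appendix B: Local Conditions

Both $\Psi$ and $\bar\Psi$ solve $\Psi''=V\Psi$. Their orders at a point are therefore equal or have sum 1, so the order of $n$ is even or equal to 1. Equation (4) has a meromorphic fundamental system, so its singular points are regular by Fuchs' criterion [14]. The coefficient of $w''$ then shows that every pole of $n$ is double. Where $n$ is finite and nonzero, $U$ is regular.

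### 1. Zeros of $n$

Put $x=\delta\xi$ and $\lambda=\delta^{-2}$. The monodromy around $|\xi|=1$ is trivial for small $\delta\neq0$, and hence at each order in $\delta$.

For an integer $p\ge0$, the equation $u''=(p(p+1)\xi^{-2}-1)u$ has the solution

$$u_p=\xi^{-p}\sum_i\eta_i\xi^{2i},\qquad \eta_0=1,\qquad 2i(2p+1-2i)\eta_i=\eta_{i-1}.$$

Here $\eta_i>0$ for $i\le p$.

Suppose that $n$ has a simple zero, say $\Psi\sim x^{-p}$ and $\bar\Psi\sim x^{p+1}$. Rescale $u$ by $\delta^{2-2p}$. As $\delta\to0$, Eq. (2) becomes

$$u''=(p(p+1)\xi^{-2}-1)u-C\xi^{-2p}v,\qquad v''=(p(p+1)\xi^{-2}+1)v,$$

with $C\neq0$. The solution $v=\xi^{p+1}(1+\cdots)$ has positive coefficients in powers of $\xi^2$. Single-valuedness of $u$ requires $\operatorname{Res}\,\xi^{-2p}u_pv=0$, but this residue is positive for $p\ge1$. Thus $p=0$, and $U$ is regular.

Suppose next that $n\sim bx^{2j}$ with $j\ge1$. The Wronskian of $\Psi$ and $\bar\Psi$ gives $q=0$. Write $V=j(j-1)/x^2+V_{-1}/x+O(1)$. The coupling of $u$ and $v$ is $O(\delta^{2j+2})$. At first order in $\delta$ we therefore need $V_{-1}\operatorname{Res}\,\xi^{-1}u_{j-1}^2=0$. The residue is positive, so $V_{-1}=0$. The point is of type 1 if $j=1$, and of type 3 otherwise.

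### 2. Poles of $n$

The exponents must be distinct integers and $A\ne0$, so we may take $l$ to be an integer with $l\ge2$. Put $e=1-l$, and consider the solution with $y_e=1$ and $y_1=y_2=0$.

Give $c_k$, $q$ and $\lambda$ the weights $k$, 3 and 2. At another exponent $e'$, the right side of Eq. (6) is a polynomial of weight $e'-e$ in $c_k$, $z$, $q\lambda$ and $q^2$. The coefficient of each power of $\lambda$ must vanish. Note that $P(s)>0$ for all integers $e<s<l+2$ other than 1 and 2.

If $l\equiv0$ or $3\pmod4$, the first term of Eq. (6) connects $e$ to $e'=1$ or $e'=2$. This produces a power of $z$ with nonzero coefficient. Hence $l\equiv1$ or $2$. The differences $e'-e=l,\ l+1,\ 2l+1$ then cover the three nonzero classes modulo 4.

Suppose that $k\in\{1,2,3,5\}$, that the earlier members of $c_1,c_2,c_3$ vanish, and that $e'-e=k+4J$ with $J\ge0$. The coefficient of $z^J$ is

$$\pm c_k\sum_{i=0}^JN_i\,d_k(e+4i),\qquad N_i>0, \tag{B1}$$

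because each $N_i$ is a product of factors $1/P(s)$.

*The case $l\ge5$.* Here $4A\ge28$. By Eq. (7), $d_k\le0$ and $d_k(e)<0$ for $k=1,2,3$. The same holds for $k=5$ if $l\ge6$. For $k=l=5$, the only term is $d_5(-4)=-180$. Thus $c_1=c_2=c_3=c_5=0$, and

$$F=\Big(14c_6-\frac{q^2}{A^2}\Big)x^4+24c_7x^5+O(x^6).$$

For $l=6$, the condition at $e'=1$ is $-336c_6+24q^2/A^2=0$, so $F=O(x^5)$.

For every other $l$, Appendix C shows that $q=0$. Formula (B1) then applies also to $k=6,7$. If $l\ge9$, then $d_6<0$, so $c_6=0$. If $l=5$, then $d_7(-4)=d_7(0)=224$, so $c_7=0$. The point is of type 4.

*The case $l=2$.* Since $d_1(-1)=d_1(3)=-16$, formula (B1) gives $c_1=0$. Hence $U$ is regular. Equation (1) reads

$$n'''=8(U-\mu)n'+4U'n+12nn'.$$

Its $x^{-3}$ term gives the stated constant term of $n$. Its $x^{-1}$ term gives $U''(0)=0$.

It remains to show that $U'''(0)=0$. By continuity, the solutions at $\epsilon=0$ are single-valued. By Eq. (3), those with $w=0$ correspond to the solutions $G=\rho/a$ of

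$$\mathcal KG=0,\qquad \mathcal K=-\partial^2+2(U-\mu)+6n-3q^2/n^2 .$$

Differentiating the GP equation gives $\mathcal Ka'=-2U'a$. Therefore $\operatorname{Res}\,U'aG=0$ for every such $G$.

The exponents of $\mathcal K$ are $-2$ and $3$, and $U'a=O(1/x)$. So there is a solution $G=a'+O(x)$. Then $0=\operatorname{Res}\,U'aa'=-U'''(0)/2$. The point is of type 2.

## Appendix C: A Pole with $l\ge5$ Carries Current Only if $l=6$

Assume that $q\ne0$. We may use $c_1=c_2=c_3=c_5=0$.

If $l\equiv1\pmod4$, take the coefficient of $\lambda^{(l-3)/2}$ at $e'=1$. Every contribution uses the $q\lambda$ term of Eq. (6) once, at some $s\le1$, and otherwise only the $z$ term. All contributions have the same sign, which is a contradiction.

Now let $l=4J+6$ with $J\ge1$. Take the coefficient of $\lambda^{2J}$ at $e'=1$ and that of $\lambda^{2J-1}$ at $e'=2$. The first is a linear form in $(c_6,q^2)$, and the second is $q$ times such a form. We show that they cannot both vanish.

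Keeping $c_6/q^2$ fixed, normalize $z=-1$ and $4iq\lambda/A=1$. Let $Y^{(j)}$ be the part of $y$ that is of order $j$ in $q$, with $c_6$ counted as order 2 and all other $c_k$ dropped. Then $Y^{(0)}_e=1$ and

$$P(s)Y^{(j)}_s=Y^{(j)}_{s-4}+(4-s)Y^{(j-1)}_{s-5}+M(s-6)Y^{(j-2)}_{s-6}, \tag{C1}$$

where $M(s)=c_6d_6(s)+\frac14(s-1)(s+4)$. The sequence $Y^{(j)}$ is supported on $s\equiv e+j\pmod 4$. The right side of (C1) must vanish for $(j,s)=(2,1)$ and for $(j,s)=(3,2)$.

*Step 1: a monotone ratio.* For $0\le i\le J$, put

$$\sigma_i=l-1-4i,\qquad \chi_i=Y^{(1)}_{1-\sigma_i}\big/Y^{(0)}_{-\sigma_i}.$$

Then $\chi_0=0$ and

$$\chi_i=\vartheta_i(\chi_{i-1}+\sigma_i+3),\qquad \vartheta_i=\frac{\sigma_i+2}{\sigma_i}\cdot\frac{4i}{4i+1}\cdot\frac{l+2+\sigma_i}{l+1+\sigma_i}.$$

The factors $\vartheta_i$ increase with $i$. If $\vartheta_i\ge1$, then $\chi_i>\chi_{i-1}$. If $\vartheta_i<1$, then $\sigma_i>8i$ and

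$$\chi_{i-1}\le\sum_{1\le k<i}(\sigma_k+3)<2i(\sigma_i+3).$$

Since $\vartheta_i>4i/(4i+1)$, we again have $\chi_i>\chi_{i-1}$. So $\chi_i$ is increasing. Direct evaluation gives $\chi_1>4l/5$.

*Step 2: the first condition.* Define $S_i=(\sigma_i-2)\chi_i+M(-\sigma_i)$. By (C1), the condition at $s=1$ has the form $\sum_{i=0}^JN_i'S_i=0$ with $N_i'>0$. For $i<J$, the coefficient $Y^{(2)}_{6-\sigma_i}$ is a positive multiple of the $i$th partial sum.

Since $d_6<0$ and the remaining part of each $S_i$ is positive, the condition forces $c_6>0$. Write $-4M(s)=B\tau^2+C$ with $\tau=s+\frac32$. Then $B=8c_6(4A-42)-1>-1$. Because $4A\ge88$,

$$0<C=\frac{25}4+\frac{35}4(1+B)\frac{4A-18}{4A-42}<20+\frac{40}3B .$$

If $B<14/5$, then $C<58$. For $i\ge1$ and $\sigma=\sigma_i$, we have $5\le\sigma\le l-5$, so

$$4(\sigma-2)\chi_i>\tfrac{16}5(\sigma-2)(\sigma+5)>3\big(\sigma-\tfrac32\big)^2+59 .$$

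Thus $S_i>0$ for all $i\ge1$.

If $B\ge14/5$, then $4C<83B$. The function $[B(\sigma-\frac32)^2+C]/(\sigma-2)$ is convex for $\sigma>2$, and this inequality makes it larger at $\sigma=9$ than at $\sigma=5$. It therefore increases along $\sigma=5,9,13,\dots$ By Step 1, $S_i/(\sigma_i-2)$ then increases with $i$.

In both cases $S_i$ changes sign once, from negative to positive. Hence all partial sums are nonpositive, and $Y^{(2)}_s\le0$ for $s\le-3$. Also $M(e)=S_0<0$. Since $C>0$ and $M$ is affine in $\tau^2$, it follows that $M(s)<0$ for $e\le s\le-4$.

*Step 3: the second condition.* For $j=3$ and $s\le2$, every source term in (C1) is now nonpositive. At $s=2$, the term $M(-4)Y^{(1)}_{-4}$ is strictly negative. The condition at $s=2$ therefore fails, and $q$ must vanish.
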